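\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\informal}[2]{\begin{center}\begin{minipage}{0.85\textwidth}{\bf #1} {\em #2}\end{minipage}\end{center}}

\title{Obviously strategyproof path auctions with subpolynomial loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buying a path from selfish edges is a basic problem of algorithmic mechanism design, and a hard one for obviously strategyproof (OSP) mechanisms. In the worst case they lose a factor linear in the number $n$ of edges, even on two parallel paths.

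We show that this loss nearly disappears in the standard Bayesian model. For \emph{every} network and \emph{all} independent priors, a deterministic descending clock auction buys a path whose expected cost is within a factor $(\log n)^{O(\log\log n)}=n^{o(1)}$ of the expected shortest path. The same factor holds for expected payments, against the optimal Bayesian mechanism. The factor is polylogarithmic when every type has constant probability, and no OSP mechanism makes it constant. Our main tool is an influence inequality for shortest paths in arbitrary graphs with independent random lengths.
\end{abstract}

\section{Introduction}
A strategyproof mechanism is useful only if its participants can see that honesty pays. Li \cite{Li} captured this requirement with \emph{obvious strategyproofness} (OSP): whenever an agent moves, her worst outcome from honest play must be no worse than her best outcome from deviating. In procurement, the main examples are descending clock auctions \cite{MS}. Each seller sees a falling price, and leaves for good when it drops below her cost. The buyer therefore learns that a seller is expensive only by losing her.

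Ferraioli, Meier, Penna and Ventre \cite{FMPV} set out to measure what OSP costs in terms of approximation. Their motivating problem is the \emph{path auction} of Nisan and Ronen \cite{NR}, in which every edge of a network has a private cost and we must buy an $s$--$t$ path. They show that the shortest path cannot be implemented even on a graph with four edges, and they ask how well it can be approximated.

In the worst case the answer is discouraging. A uniform descending clock finds a path whose most expensive edge is as cheap as possible, which is an $n$-approximation. The argument of \cite{FMPV} shows that this is optimal up to a constant (Observation~\ref{obs:worst}). That argument, however, concerns a buyer with no statistical information. We study the standard model of auction theory, where costs are independent and their distributions are known. We are not aware of any earlier sublinear guarantee for OSP path auctions in this model.

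\paragraph{An illustrative example (many parallel paths).}
Take about $2^L/L$ disjoint paths with $L$ edges each, and let every cost be a fair coin in $\{0,1\}$. The shortest path has expected cost $O(1)$. A clock that asks nothing pays $L/2$. A clock that offers price $0$ to one edge after another does hardly better. Most likely no path is free, so it destroys all paths but one and must buy the last. A good auction spares $2\log_2L$ edges of each path and tests the others. Then some path survives with high probability, and it costs about $\log_2L$.

The auction thus has to choose what \emph{not} to learn. In a general network, whether an edge is worth sparing may depend on all the other costs, and those can be learned only by putting other edges at risk. This leads to our question:
\begin{quote}\emph{Can a clock auction buy a nearly shortest path in every network?}\end{quote}

\subsection{Our contribution}
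It can, up to a subpolynomial factor, with no assumption on the network or on the shape of the priors.

\informal{Main Theorem (informal).}{For every network with $n$ edges and independent costs, there is a deterministic descending clock auction whose expected cost is at most $(\log n)^{O(\log\log n)}$ times the expected cost of the shortest path.}

The bound (Theorem~\ref{thm:main}) does not depend on the number of types or on their range. It improves for the small domains studied in \cite{FMPV} when no type is rare, and it extends to the buyer's expenditure.

\informal{Refinements (informal).}{If every type has probability at least $\gamma$, the factor is $O(\gamma^{-4}\log^8n)$. Both guarantees also hold for the expected payment, compared with the cheapest Bayesian incentive compatible mechanism.}

These are Theorems~\ref{thm:likely} and~\ref{thm:pay}. On the negative side, every OSP mechanism loses $\Omega(\log\log n)$, already for fair coins (Proposition~\ref{prop:lb}). Our guarantees are information-theoretic: we do not claim that the auctions run in polynomial time.

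The auction lowers a common price in phases, and in each phase it skips some of the edges. It is guided by the quantity $Z=\E e^{-d/T}$, where $d$ is an estimate of the $s$--$t$ distance and $T$ is a parameter that falls with the price. An offer leaves $Z$ unchanged in expectation, so it raises $-\ln Z$ only by a second-order term. Skipping an edge lowers $-\ln Z$ by a first-order term, provided that a small toll on the edge does much less harm than losing it. For such edges, a skipping probability proportional to the influence of the edge cancels the damage done by offers. After about $\log\log n$ phases, few of the skipped edges are left.

The difficulty lies with the other edges, for which a small toll is about as harmful as deletion. Here we use the structure of paths. Theorem~\ref{thm:inf} shows that the squared influences of all these edges add up to a small fraction of $1-\ln Z$, so they can all be tested. Its proof grows one ball from $s$ and one from $t$, and charges each influence to the information that the edge reveals about the moment when the balls meet.

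\subsection{Related work}
The closest work is \cite{FMPV}, which introduced cycle monotonicity for OSP and studied exact implementation for set systems. Later papers characterize OSP mechanisms through greedy algorithms, for binary allocations \cite{FPV} and for general single-parameter problems \cite{FV}. These works are prior-free.

The approximation guarantees of clock auctions have been studied mostly for welfare maximization under downward-closed constraints \cite{DGR,CGS}. Feldman et al.\ \cite{FGGS} showed that priors and randomization help there. The tight ratios are now known to be $\Theta(\log n/\log\log n)$ for ascending clocks \cite{AAA} and $\Theta(\log\log n/\log\log\log n)$ for general OSP mechanisms \cite{Zhang}. Those upper bounds give up on most agents, or on most runs of the auction. Neither is possible when a whole path must be bought on every run. Rare failures are also the obstacle in prophet inequalities for costs \cite{LM}. For payments in path auctions see \cite{AT,ESS}; the optimal Bayesian mechanism is derived in \cite{ESS}, following Myerson \cite{Myerson}.

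Several of our tools have precedents. Steering a product distribution with a conditional-expectation martingale comes from online tampering and coin flipping. Multiplicative influences are used in \cite{EMM}, and interventions with probability proportional to influence in \cite{HK}. There the number of interventions is of order $\sqrt n$. Our influence inequality is inspired by the two-arm estimate of Aizenman, Kesten and Newman \cite{AKN}. It differs from Kesten's variance bound for first-passage percolation \cite{Kesten} in that edges may have length zero or be deleted, so the number of edges on a shortest path is not controlled by its length. We also use Garsia's moment bound for increasing processes \cite{Garsia}, and include its short proof.

\section{Preliminaries}
\noindent{\bf Path auctions.} We are given a directed graph with $n$ edges and vertices $s\ne t$ joined by a path. By adding useless edges we assume $n\ge16$. Edge $e$ is an agent with a private cost $c_e$ in a finite domain $D_e\subset[0,\infty)$. Costs are independent, and their distributions are known and have full support. A mechanism must select an $s$--$t$ path on every profile $c$. We write $f_e(c)=1$ if $e$ is selected and $f_e(c)=0$ otherwise. The utility of $e$ is her payment minus $c_ef_e(c)$. We let $\OPT$ be the cost of the shortest path.

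Undirected graphs are a special case. Replace an edge $\{u,v\}$ by an arc $(a,b)$ on two new vertices, with the same cost, and add arcs $(u,a),(v,a),(b,u),(b,v)$ of known cost $0$.

\smallskip\noindent{\bf Obvious strategyproofness.} As in \cite{FMPV}, a mechanism is a tree. At each inner node one agent reports which part of her remaining domain contains her cost, and each leaf carries a path and payments. The mechanism is OSP if, at every node, the smallest utility that the agent can get after answering truthfully is at least the largest that she can get after any other answer. Suppose that a node separates two costs of $e$, and that $c,c'$ are profiles reaching it with those costs. Adding the two OSP constraints gives the \emph{two-cycle monotonicity} of \cite{FMPV}:
\begin{equation}\label{eq:2c}
c_e<c'_e\quad\Longrightarrow\quad f_e(c)\ge f_e(c').
\end{equation}

\smallskip\noindent{\bf Clock auctions.} Initially all edges are \emph{active}, and the price of $e$ is $\max D_e$. A step offers an active edge a lower price. If she accepts, this becomes her price. Otherwise she becomes inactive. At the end the auction selects a path of active edges and pays each of them her price; nobody else is paid.

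Every clock auction is OSP \cite{Li,MS}. Refusing gives utility $0$. Accepting a price that covers one's cost, and continuing truthfully, gives at least $0$. Accepting any other price gives at most $0$.

Given the history, the costs of the active edges are independent, and each follows its prior conditioned on being at most the current price. Probabilities computed during an auction are conditional on the history.

\section{Limits of OSP path auctions}
\subsection{Warm-up I: priors are needed}
The following is a quantitative form of the argument used in \cite{FMPV} for two parallel paths.

\begin{obs}\label{obs:worst}
On two parallel paths with $L=n/2$ edges each and domains $\{1,L\}$, every OSP mechanism has worst-case ratio at least $n/4$.
\end{obs}
\begin{proof}
Let $e$ be the first agent whose two costs are separated, or any agent if there is none. In profile $c$, let $e$ and the whole other path have cost $1$, and all remaining edges cost $L$. Let $c'$ be obtained by switching every cost. A ratio below $L/2$ forces $f_e(c)=0$ and $f_e(c')=1$. So the mechanism is not constant, both profiles reach the node of $e$, and \eqref{eq:2c} fails.
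\end{proof}

\subsection{Warm-up II: priors do not give a constant}
We next analyze the example of the introduction. Instances with many disjoint sets go back to \cite{BIK}.

\begin{proposition}\label{prop:lb}
There are networks with costs uniform on $\{0,1\}$ in which every OSP mechanism has expected cost $\Omega(\log\log n)\cdot\E[\OPT]$.
\end{proposition}
\begin{proof}
Take $N=\lfloor2^L/L\rfloor$ disjoint paths with $L$ edges each, so that $n\le2^L$. A path has cost $2$ with probability $\binom L22^{-L}$. Hence $\E[\OPT]\le2+L\exp(-N\binom L22^{-L})=O(1)$.

Call a node that separates the costs of $e$ \emph{rejecting} if $e$ is never selected after answer $1$, and \emph{accepting} otherwise. By \eqref{eq:2c}, answer $0$ at an accepting node guarantees selection, and so determines the path. Cut the tree at the first such answer.

Suppose that, at a leaf of the cut tree, $M$ edges of the selected path were queried at rejecting nodes. All of them answered $0$. All but at most one of the other edges of the path answered $1$ or were not queried. The conditional expected cost is therefore at least $(L-M-1)/2$.

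Let $h=\lfloor\log_2L\rfloor-1$. A fixed path answers $0$ to its first $L-h$ rejecting queries with probability at most $2^{h-L}$. So $M\ge L-h$ has probability at most $N2^{h-L}\le1/2$, and the expected cost is at least $h/4$.
\end{proof}

\section{An influence inequality for shortest paths}\label{sec:inf}
This section involves no incentives.

\begin{definition}[environment]
Fix $z,T>0$ and let $\eta=z/T$. An \emph{environment} is a directed graph with at most $n$ edges, a set $U$ of edges called the \emph{pool}, and the following independent, finitely supported random variables.
\begin{itemize}
\item Every edge has a length $\ell_e\in[0,2nz]$, with $\ell_e\le z$ for $e\in U$.
\item Every $e\in U$ is \emph{closed} ($\xi_e=1$) with probability $q_e\in(0,1)$, and \emph{open} ($\xi_e=0$) with probability $p_e=1-q_e$. The other edges are open.
\end{itemize}
Distances use open edges only. We put $d=\dist(s,t)\in[0,\infty]$, $Z=\E e^{-d/T}$ and $\Phi=-\ln Z$, and we require $Z>0$.
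\end{definition}

For $e\in U$, let $Z_e^{\rm open}$, $Z_e^{\rm closed}$ and $Z_e^{\rm toll}$ be the values of $Z$ when $e$ is made open, closed, and open with length exactly $z$, respectively. Define
\[
r_e=\frac{Z_e^{\rm open}-Z_e^{\rm closed}}{Z},\qquad v_e=\frac{Z_e^{\rm open}-Z_e^{\rm toll}}{Z}.
\]
Thus $r_e$ measures the harm of losing $e$, and $v_e$ the harm of a small toll on it. Since $Z=p_eZ_e^{\rm open}+q_eZ_e^{\rm closed}$ and $Z_e^{\rm toll}\ge e^{-\eta}Z_e^{\rm open}$, we have
\begin{equation}\label{eq:basic}
Z_e^{\rm open}=(1+q_er_e)Z,\qquad Z_e^{\rm closed}=(1-p_er_e)Z,\qquad 0\le v_e\le\eta(1+r_e).
\end{equation}

\begin{theorem}\label{thm:inf}
Let $\eta\le1/(48\ln n)$ and $W=\{e\in U: v_e\ge24\eta\ln n\cdot r_e\}$. Then $v_e\le2\eta$ for all $e\in W$, and
\[
\sum_{e\in W}p_eq_ev_e^2\le192\,\eta\ln n\,(\Phi+1).
\]
\end{theorem}

\subsection{Key concepts}
Let $\mu$ be the law of all lengths and states, and let $\nu$ have density $e^{-d/T}/Z$ with respect to $\mu$. The relative entropy of $\nu$ with respect to $\mu$ equals $\Phi-\E_\nu d/T$ and is nonnegative. Hence
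\begin{equation}\label{eq:Ed}
\E_\nu d\le T\Phi .
\end{equation}

For an edge $e=(a,b)$, put $\alpha_e=\dist(s,a)+\ell_e$ and $\beta_e=\ell_e+\dist(b,t)$. Neither depends on the state of $e$.

The \emph{forward search} is Dijkstra's algorithm from $s$, with a fixed rule for ties. It knows all lengths and scans the edges with $\alpha_e<\infty$ in nondecreasing order of $\alpha_e$. It reads the state of an edge when it scans it. The \emph{backward search of radius $\rho$} is the same algorithm run from $t$ on the reversed graph. It stops after scanning exactly the edges with $\beta_e\le\rho$. We let $\rho$ range over $[-2z,\infty)$, and all integrals in $\rho$ are over this range.

Fix $e\in U$. Let $\cG_{e,\rho}$ be the $\sigma$-field generated by
\begin{itemize}
\item all lengths,
\item the states read by the backward search of radius $\rho$, and
\item the states read by the forward search before it scans $e$ (all that it reads, if it never scans $e$).
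\end{itemize}
This $\sigma$-field increases with $\rho$.

Let $\cN_{e,\rho}\in\cG_{e,\rho}$ be the event that $\alpha_e<\infty$, that $\beta_e>\rho$, and that the edges known to be open contain no $s$--$t$ path of length at most $\alpha_e+\rho$. The edges outside $U$ count as known. Informally, the two searches have not yet met when the forward one arrives at $e$. An atom of $\cG_{e,\rho}$ inside $\cN_{e,\rho}$ fixes the lengths and the states of some edges \emph{other than $e$}.

Finally, round $\alpha_e$ to $\bar\alpha_e=z(\lfloor\alpha_e/z\rfloor+2)$, so that $\alpha_e+z<\bar\alpha_e\le\alpha_e+2z$. The event that the searches are about to meet is
\[
\cA_{e,\rho}=\cN_{e,\rho}\cap\{d\le\bar\alpha_e+\rho\}.
\]

\begin{lemma}\label{lem:window}
In every configuration, the set of $\rho$ for which $\cA_{e,\rho}$ holds has measure at most $3z$.
\end{lemma}
\begin{proof}
We claim that $d\ge\alpha_e+\rho-z$ on $\cN_{e,\rho}$. Otherwise, every pool edge $g$ on a shortest path satisfies $\alpha_g+\beta_g=d+\ell_g<\alpha_e+\rho$. So $\alpha_g<\alpha_e$ or $\beta_g<\rho$, and the state of $g$ has been read. The whole path is then known to be open, which contradicts $\cN_{e,\rho}$. Therefore $\cA_{e,\rho}$ implies $d-\bar\alpha_e\le\rho\le d-\alpha_e+z$.
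\end{proof}

\subsection{Three estimates}
The first estimate says that an edge which is sensitive to tolls tends to be open when the searches are about to meet.

\begin{lemma}\label{lem:piv}
$\displaystyle\frac{p_eq_ev_e}{\eta}\le\frac1z\int\E_\nu\big[\one_{\cA_{e,\rho}}(q_e-\xi_e)\big]\,d\rho.$
\end{lemma}
\begin{proof}
Let $B\le A$ be the values of $d$ when $e$ is open and closed, all else being fixed. Let $Y=\min\{A-B,z\}$, with $Y=0$ if $B=\infty$. Raising $\ell_e$ to $z$ raises the distance by at most $Y$. Hence $v_e\le\E_\mu[e^{-B/T}Y]/(TZ)$.

Write $\theta=\bar\alpha_e+\rho$. Neither $\theta$ nor $\cN_{e,\rho}$ depends on $\xi_e$. Averaging over $\xi_e$ gives
\begin{align*}
\E_\nu\big[\one_{\cA_{e,\rho}}(q_e-\xi_e)\big]
&=\frac{p_eq_e}{Z}\,\E_\mu\Big[\one_{\cN_{e,\rho}}\big(e^{-B/T}\one_{B\le\theta}-e^{-A/T}\one_{A\le\theta}\big)\Big]\\
&\ge\frac{p_eq_e}{Z}\,\E_\mu\big[\one_{\cN_{e,\rho}}\,e^{-B/T}\,\one_{B\le\theta<A}\big].
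\end{align*}

Suppose that $Y>0$. Then the shortest path uses $e$ when $e$ is open, so $\alpha_e\le B\le\alpha_e+\beta_e$. Take any $\rho\in[B-\bar\alpha_e,\,B-\bar\alpha_e+Y)$. We have $\rho\ge-2z$ and $B\le\theta<A$. We also have $\rho<B-\alpha_e$. This gives $\beta_e>\rho$ and $d>\alpha_e+\rho$, so $\cN_{e,\rho}$ holds. The integral in the statement is thus at least $p_eq_e\E_\mu[e^{-B/T}Y]/Z\ge p_eq_eTv_e$.
\end{proof}

The second estimate limits the information that all edges together carry about the meeting. For an atom $F\subseteq\cN_{e,\rho}$ of $\cG_{e,\rho}$ with $\nu(F\cap\cA_{e,\rho})>0$, let $\kappa(F)$ be the relative entropy of the law of $\xi_e$ under $\nu(\cdot\mid F\cap\cA_{e,\rho})$ with respect to its law under $\nu(\cdot\mid F)$. Summing over these atoms, define
\[
\Gamma_e=\frac1z\int\sum_F\nu(F\cap\cA_{e,\rho})\,\kappa(F)\,d\rho .
\]

\begin{lemma}\label{lem:info}
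$\sum_{e\in U}\Gamma_e\le4\ln n\,(2+\Phi/\eta)$.
\end{lemma}
\begin{proof}
Fix $\rho$ and let $J=\lceil(d-\rho)/z\rceil$. Under $\nu$ we have $d\le2n^2z$, so $J$ takes at most $n^4$ values. On an atom $F$, the event $\cA_{e,\rho}$ equals $\{J\le\bar\alpha_e/z\}$, and $\bar\alpha_e$ is constant. Write $I_F$ for mutual information under $\nu(\cdot\mid F)$. By data processing,
\[
\nu(\cA_{e,\rho}\mid F)\,\kappa(F)\le I_F(\xi_e;\one_{\cA_{e,\rho}})\le I_F(\xi_e;J).
\]

Consider the decision tree that reveals the lengths, runs the backward search of radius $\rho$, and then runs the forward search. Each pair $(e,F)$ is a distinct node of its last part, at which $\xi_e$ is read for the first time. By the chain rule, $\sum_{e,F}\nu(F)I_F(\xi_e;J)$ is at most the conditional entropy of $J$ after the backward search.

If $d\le\rho$, the backward search has found $d$. So this entropy is at most $4\ln n\cdot\nu(d>\rho)$. Integrating gives $\sum_e\Gamma_e\le4\ln n\,(2+\E_\nu d/z)$, and \eqref{eq:Ed} completes the proof.
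\end{proof}

The third estimate controls the bias of $\xi_e$ that is due to $\nu$ itself. Define
\[
\Delta_e=q_e-\nu(\xi_e=1\mid\text{all other variables}),\qquad h_\rho=\nu(\cA_{e,\rho}\mid\cG_{e,\rho}),\qquad S_e=\frac1z\int h_\rho\,d\rho .
\]
Closing $e$ cannot increase the density of $\nu$, so $0\le\Delta_e\le1$. By \eqref{eq:basic}, $\E_\nu\Delta_e=q_e-q_eZ_e^{\rm closed}/Z=p_eq_er_e$.

\begin{lemma}\label{lem:haz}
$\E_\nu[\Delta_eS_e]\le6\ln n\cdot p_eq_er_e+12/n$.
\end{lemma}
\begin{proof}
Since $\cG_{e,\rho}$ increases with $\rho$, Lemma~\ref{lem:window} gives $\E_\nu[\int_{\rho_0}^\infty h_\rho\,d\rho\mid\cG_{e,\rho_0}]\le3z$ for every $\rho_0$. Integrating out the largest variable repeatedly, we get
\[
\frac{\E_\nu S_e^k}{k!}=z^{-k}\int_{\rho_1<\dots<\rho_k}\E_\nu[h_{\rho_1}\cdots h_{\rho_k}]\,d\rho_1\cdots d\rho_k\le3^k .
\]
Hence $\E_\nu e^{S_e/6}\le2$. As $y^+\le6e^{y/6}$, it follows that $\E_\nu(S_e-6\ln n)^+\le12/n$. Now use $\Delta_eS_e\le6\ln n\cdot\Delta_e+(S_e-6\ln n)^+$.
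\end{proof}

\subsection{Proof of Theorem~\ref{thm:inf}}
Fix $e\in W$ and drop the subscript $e$. By \eqref{eq:basic}, $v\le\eta+\eta r\le\eta+v/2$. So $v\le2\eta$.

Let $\lambda\in[0,1]$, let $F$ be an atom as above, and put $\tilde q=\nu(\xi=1\mid F)$. As $F$ does not depend on $\xi$, we have $q-\tilde q=\E_\nu[\Delta\mid F]\ge0$. We use the variational formula for relative entropy, and then $e^y\le1+y+y^2$ for $y\le1$:
\[
\lambda\,\E_\nu[\tilde q-\xi\mid F\cap\cA_\rho]\le\kappa(F)+\ln\E_\nu\big[e^{\lambda(\tilde q-\xi)}\mid F\big]\le\kappa(F)+\lambda^2\tilde q(1-\tilde q).
\]
Since $\tilde q(1-\tilde q)\le q(1-\tilde q)\le pq+(q-\tilde q)$, this yields
\[
\lambda\,\E_\nu[q-\xi\mid F\cap\cA_\rho]\le\kappa(F)+\lambda^2pq+2\lambda\,\E_\nu[\Delta\mid F].
\]
Multiply by $\nu(F\cap\cA_\rho)/z$, sum over $F$, and integrate over $\rho$. By Lemmas~\ref{lem:window}, \ref{lem:piv} and~\ref{lem:haz},
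\[
\frac{\lambda pqv}{\eta}\le\Gamma+3\lambda^2pq+2\lambda\,\E_\nu[\Delta S]\le\Gamma+3\lambda^2pq+12\lambda\ln n\cdot pqr+\frac{24}{n}.
\]
Because $e\in W$, we have $12\ln n\cdot r\le v/(2\eta)$. Choosing $\lambda=v/(12\eta)\le1/6$ gives
\[
\frac{pqv^2}{48\eta^2}\le\Gamma+\frac{24}{n}.
\]
Summing over $W$ and applying Lemma~\ref{lem:info}, we obtain
\[
\sum_{e\in W}p_eq_ev_e^2\le192\,\eta\ln n\cdot\Phi+48\eta^2(8\ln n+24)\le192\,\eta\ln n\,(\Phi+1).\tag*{$\square$}
\]

\section{The auction}\label{sec:auction}
Throughout this section we set
\[
\eta=\frac1{4000\ln^3n},\qquad Q=\frac{3\ln n}{\eta},\qquad k=\lceil\log_2\log_2n\rceil .
\]

\subsection{One phase}
A phase has a threshold $z$, and uses $T=z/\eta$. Each active edge has an unknown value $x_e\ge0$, which will be a rounded version of her cost. These values are independent, and each is $0$ with positive probability.

The pool $U$ initially consists of the active edges with $q_e=\Pr(x_e>z)>0$. At any time, the active edges define an environment as follows.
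\begin{itemize}
\item An edge of $U$ is closed if $x_e>z$. Her length follows the law of $x_e$ given $x_e\le z$.
\item Every other active edge has length $\min\{x_e,z\}$.
\end{itemize}

\begin{center}\fbox{\begin{minipage}{0.92\textwidth}
{\bf Phase with threshold $z$.} While $U\neq\emptyset$:
\begin{enumerate}
\item Draw $e\in U$ uniformly at random, and compute $r_e$ and $v_e$ in the current environment.
\item Set $\delta_e=\min\{1,12p_er_e\}$ if $v_e\le r_e/2$, and $\delta_e=0$ otherwise.
\item With probability $\delta_e$, \emph{skip} $e$. Otherwise ask whether $x_e\le z$; if not, $e$ becomes inactive.
\item Remove $e$ from $U$.
\end{enumerate}
\end{minipage}}\end{center}

\begin{lemma}\label{lem:phase}
Suppose that $Z>0$ at the start of the phase. Then $Z>0$ throughout, so the active edges always contain a path. The values $\Phi$ at the start and $\Phi'$ at the end satisfy
\[
\E\Big[\Phi'+1+\frac1{72}\sum_eq_e\delta_e^2\Big]\le e^{1/(2\ln n)}(\Phi+1),
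\]
where the sum is over the initial pool.
\end{lemma}
\begin{proof}
Suppose that $e$ is drawn, and drop the subscript. Put $a=pr\le1$ and $b=qr$, so that $qa=pb$. By \eqref{eq:basic}, asking multiplies $Z$ by $1+b$ with probability $p$, and by $1-a$ with probability $q$. It therefore raises $\Phi$ in expectation by
\[
\Lambda=-p\ln(1+b)-q\ln(1-a)\ge0 .
\]
Skipping replaces $Z$ by $pZ^{\rm open}+qZ^{\rm toll}=(1+q(r-v))Z$.

\emph{Case 1: $v\le r/2$.} Let $g=\min\{b,1\}$, and note that $g\ge qa$. Skipping lowers $\Phi$ by at least $\ln(1+b/2)\ge g/3$.

If $a>1/12$, then $\delta=1$, and $\Phi$ falls by at least $qa/3\ge q\delta^2/72$.

If $a\le1/12$, we use $-\ln(1-a)\le a+a^2$ and $b-\ln(1+b)\le bg$ to get
\[
\Lambda\le qa^2+p\big(b-\ln(1+b)\big)\le qa^2+qag\le2ag .
\]
Here $\delta=12a$. So $\Phi$ falls in expectation by at least $4ag-2ag\ge2qa^2=q\delta^2/72$.

\emph{Case 2: $v>r/2$.} Then $e$ belongs to the set $W$ of Theorem~\ref{thm:inf}, and $r<2v\le4\eta$. Using $-\ln(1+y)\le-y+y^2$ for $y\ge-1/2$, we get $\Lambda\le pqr^2\le4pqv^2$.

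In both cases we ask only when $a<1$, so $Z$ stays positive.

Now average over the $N$ edges of the current pool. By Theorem~\ref{thm:inf}, the step raises $\Phi+1+\frac1{72}\sum q_e\delta_e^2$ in expectation by at most $768\,\eta\ln n\,(\Phi+1)/N$. Here the sum is over the edges drawn so far. The pool shrinks by one edge per step, so the total growth factor is at most $\exp(768\,\eta\ln n\,(1+\ln n))\le e^{1/(2\ln n)}$.
\end{proof}

\subsection{Instances of known scale}
\begin{proposition}\label{prop:scale}
Suppose that all costs are at most $2$ and that $\Pr(\OPT\le1)\ge1/4$. Then there is a deterministic clock auction with expected cost $R=O(Q^{k+1}\log n)$. It makes no offer to an edge whose cost is known to be $0$.
\end{proposition}
\begin{proof}
\emph{Rounding.} Let $\sigma_j=2Q^{-j}$, and let $m$ be the first index with $\sigma_m\le1/n$. Note that $m+k\le2\ln n$. Put $x_e=0$ if $c_e\le\sigma_m$, and $x_e=\sigma_j$ if $\sigma_{j+1}<c_e\le\sigma_j$ with $j<m$. Then $x_e\le Qc_e$ and $c_e\le x_e+1/n$. The question ``is $x_e\le\sigma_j$?'' is an offer of price $\max\{\sigma_j,\sigma_m\}$.

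We design and analyze the auction for a \emph{modified} prior, in which each $x_e$ is independently reset to $0$ with probability $1/n$. The true prior is the modified one conditioned on an event of probability $(1-1/n)^n\ge1/4$. So any nonnegative function of $x$ has true expectation at most four times its modified expectation. Under the modified prior, every active edge satisfies $\Pr(x_e=0)\ge1/n$ at all times.

\smallskip\emph{The auction.} For $j=0,\dots,m+k-1$, run a phase with threshold $\sigma_{j+1}$ and parameter $T_j=\sigma_{j+1}/\eta$. Then select any path of active edges.

\smallskip\emph{From one phase to the next.} Let $\Phi_j$ and $\Phi'_j$ be the values of $\Phi$ at the start and at the end of phase $j$. Let $\Phi_j^-=-\ln\E e^{-d/T_j}$, computed at the start of phase $j$ with lengths $\min\{x_e,\sigma_j\}$ and no closed edges.

We pass from $\Phi_j^-$ to $\Phi_j$ by replacing the length $\sigma_j$ with $\infty$, for one edge at a time. Let $Z(y)$ be the current value of $Z$ when this edge is given length $y$. A shortest path either avoids the edge or uses it, so
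\[
Z(\sigma_j)\le Z(\infty)+e^{-\sigma_j/T_j}Z(0).
\]
Here $e^{-\sigma_j/T_j}=n^{-3}$, and $Z(0)\le nZ$ because the edge has length $0$ with probability at least $1/n$. Each replacement thus multiplies $Z$ by at least $1-n^{-2}$. Hence $\Phi_j\le\Phi_j^-+1$.

The lengths that define $\Phi_{j+1}^-$ are those at the end of phase $j$, and $T_{j+1}=T_j/Q$. Jensen's inequality gives $\Phi_{j+1}^-\le Q\Phi'_j$, and so $\Phi_{j+1}+1\le Q(\Phi'_j+1)$.

Initially $d\le Q$ with probability at least $1/4$. Therefore $\Phi_0+1\le Q/T_0+\ln4+2\le\eta Q^2$. By induction with Lemma~\ref{lem:phase}, a path always remains active, and every phase $j$ satisfies
\begin{equation}\label{eq:inv}
\E\Big[\Phi'_j+1+\frac1{72}\sum_eq_e\delta_e^2\Big]\le e\,\eta\,Q^{j+2}.
\end{equation}

\smallskip\emph{Few expensive edges survive.} Fix $i<m$. Let $M_j$ be the expected number of edges with $x_e=\sigma_i$ that are active after $j$ phases. Consider a phase $j\ge i$, and let $w_e=\Pr(x_e=\sigma_i)\le q_e$ at its start. An edge with $x_e=\sigma_i$ survives this phase only if she is skipped. By the Cauchy--Schwarz inequality and \eqref{eq:inv},
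\[
M_{j+1}=\E\sum_ew_e\delta_e\le\Big(\E\sum_ew_e\Big)^{1/2}\Big(\E\sum_eq_e\delta_e^2\Big)^{1/2}\le\sqrt{M_j\,Q^{j+2}} .
\]
Put $H=Q^{i+k+1}$. Since $M_i\le n$, induction gives $M_{i+h}\le Hn^{2^{-h}}$ for $h\le k$. In particular $M_{m+k}\le M_{i+k}\le2H$.

The final active edges therefore have expected total $x$-value at most $\sum_{i<m}2\sigma_iQ^{i+k+1}=4mQ^{k+1}$. Under the true prior, their expected total cost is at most $16mQ^{k+1}+1$. Finally, some outcome of the auction's coins does at least as well as the average, and fixing it makes the auction deterministic.
\end{proof}

\subsection{The main result}
In general, $\E[\OPT]$ may be dominated by rare events at very different scales. A preliminary clock finds the scale of the realized instance and loses only a constant factor.

\begin{lemma}\label{lem:find}
Suppose that every instance as in Proposition~\ref{prop:scale} has a clock auction as described there, with expected cost at most $R$, where $R\ge4$. Then every instance has a deterministic clock auction with expected cost at most $4R\cdot\E[\OPT]$.
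\end{lemma}
\begin{proof}
The auction may \emph{book} an active edge. It then makes no further offers to her, treats her cost as $0$, and adds her conditional expected cost to a \emph{bill}. Let $d$ be the distance over the active edges, with booked edges free, and let $d_{-e}$ be this distance without $e$.

Start with a positive $K\ge2\sum_e\max D_e$, and repeatedly apply the first of these rules that is applicable.
\begin{enumerate}
\item If all unbooked active edges are known to have cost $0$, select any active path and stop.
\item If $\Pr(d\le K/2)<1/2$, finish with the assumed auction, measuring costs in units of $K$.
\item If an unbooked active edge $e$ has $\Pr(c_e>K)>0$, offer her the price $K$ when $\Pr(d_{-e}\le K)\ge1/4$, and book her otherwise.
\item Halve $K$.
\end{enumerate}
The process ends because the domains are finite. Rules 3 and 4 are used only when $\Pr(d\le K/2)\ge1/2$. They preserve two properties: unbooked active edges cost at most $2K$, and $\Pr(d\le K)\ge1/4$. So a path always remains, and the instance passed on in rule 2 satisfies the hypothesis of Proposition~\ref{prop:scale}.

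Let $G=\E\min\{d,K\}$, given the history. We claim that $\text{bill}+16G$ is a supermartingale. Halving $K$ cannot increase $G$. An offer leaves $G$ unchanged in expectation, since deleting an edge of cost above $K$ does not change $\min\{d,K\}$.

Now suppose that $e$ is booked, and let $d_0$ be the distance when $e$ is free. We have $\Pr(d_0\le K/2)\ge1/2$ and $\Pr(d_{-e}>K)>3/4$. So both events hold with probability at least $1/4$, and they are independent of $c_e$. When both hold, making $e$ free lowers $\min\{d,K\}$ by at least $\min\{c_e,K/2\}\ge c_e/4$. Thus $G$ falls by at least $\E[c_e]/16$, which proves the claim.

When rule 2 applies, $G\ge K/4$, so the unbooked edges of the selected path have expected cost at most $RK\le4RG$. The booked edges are covered in expectation by the bill. Initially the bill is $0$ and $G=\E[\OPT]$. The total expected cost is therefore at most
\[
\E[\text{bill}+4RG]\le\frac R4\,\E[\text{bill}+16G]\le4R\cdot\E[\OPT].\qedhere
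\]
\end{proof}

Since $Q=O(\log^4n)$, Proposition~\ref{prop:scale} and Lemma~\ref{lem:find} give our main result.

\begin{theorem}\label{thm:main}
For every network with $n$ edges and independent costs, there is a deterministic descending clock auction, and hence an OSP mechanism, that always selects an $s$--$t$ path and has expected cost at most
\[
(\ln n)^{4\log_2\log_2n+O(1)}\cdot\E[\OPT].
\]
\end{theorem}

\section{Refinements}
\subsection{Likely types are easier}
The exponent $\log\log n$ comes from revisiting skipped edges. If no type is rare, each edge needs to be skipped only once.

\begin{theorem}\label{thm:likely}
If every type of every agent has probability at least $\gamma$, the factor in Theorem~\ref{thm:main} can be replaced by $O(\gamma^{-4}\log^8n)$.
\end{theorem}
\begin{proof}
The clock of Lemma~\ref{lem:find} preserves the hypothesis, so it suffices to improve Proposition~\ref{prop:scale}. Under the modified prior, every pool edge has $q_e\ge\gamma/2$. We make three changes.
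\begin{itemize}
\item We use $\eta=\gamma^2/(16000\ln^3n)$ and $Q=3\ln n/\eta$, and run only phases $0,\dots,m-1$.
\item Instead of skipping an edge, we \emph{freeze} her. She keeps the fixed length $z$ in this and all later environments, and never enters a pool again.
\item In step 2 of a phase, the condition $v_e\le r_e/2$ becomes $v_e\le q_er_e/2$.
\end{itemize}
Frozen lengths are at most $\sigma_1$ and thresholds are at least $\sigma_m$. Their ratio is below $2n$, as an environment requires.

Freezing multiplies $Z$ by $1+qr-v$. In Case 1 of Lemma~\ref{lem:phase} this is at least $1+b/2$, so that case is unchanged. In Case 2 we have $v>\gamma r/4$. Hence $e\in W$, $r\le8\eta/\gamma\le1/2$, and $\Lambda\le pqr^2\le16pqv^2/\gamma^2$. With the new value of $\eta$, Lemma~\ref{lem:phase} holds as stated, and so does \eqref{eq:inv}.

After the last phase, every active edge is frozen or has $x_e=0$. So all lengths are known, and $d=T_{m-1}\Phi'_{m-1}$. By \eqref{eq:inv}, $\E d\le2eQ$. We select a shortest path for these lengths. An edge frozen in phase $j$ has $x_e\le\sigma_j$, which is $Q$ times her length. The true expected cost is thus at most $8eQ^2+1$.
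\end{proof}

\subsection{Payments}
Let $\mathrm{PAY}$ be the least expected payment of a Bayesian incentive compatible, interim individually rational mechanism that always buys a path. Since Theorem~\ref{thm:main} allows arbitrary priors, it can be applied to Myerson's ironed virtual costs \cite{Myerson,ESS}.

\begin{theorem}\label{thm:pay}
For every network and independent costs, there is a deterministic descending clock auction with expected payment at most $(\log n)^{O(\log\log n)}\cdot\mathrm{PAY}$. If all types have probability at least $\gamma$, the factor is $O(\gamma^{-4}\log^8n)$.
\end{theorem}
\begin{proof}
Fix an agent with types $\theta_1<\dots<\theta_h$, and let $F_i=\Pr(c\le\theta_i)$ and $F_0=0$. Let $C$ be the lower convex envelope of $(0,0)$ and the points $(F_i,\theta_iF_i)$. Define $\varphi(\theta_i)$ to be the slope of $C$ on $[F_{i-1},F_i]$. This function is nonnegative and nondecreasing.

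In any mechanism allowed in the definition of $\mathrm{PAY}$, her interim selection probabilities satisfy $y_1\ge\dots\ge y_h\ge y_{h+1}:=0$. Chain the incentive constraints between adjacent types with the participation constraint of $\theta_h$. This shows that type $\theta_i$ is paid at least $\sum_{j\ge i}\theta_j(y_j-y_{j+1})$. Her expected payment is then at least
\[
\sum_j(y_j-y_{j+1})\theta_jF_j\ge\sum_j(y_j-y_{j+1})C(F_j)=\E[\varphi(c)f(c)].
\]
So $\mathrm{PAY}$ is at least the expected length of the shortest path under the independent costs $\varphi_e(c_e)$.

Run the auction of Theorem~\ref{thm:main} or~\ref{thm:likely} for these costs. To offer a virtual price $y$, offer the largest type $\theta_i$ with $\varphi(\theta_i)\le y$. If there is no such type, the edge becomes inactive. Every current price $\theta_i$ then corresponds to a vertex of $C$. Hence $\E[\varphi(c)\mid c\le\theta_i]=C(F_i)/F_i=\theta_i$. The expected payment therefore equals the expected virtual cost of the selected path, and the claim follows.
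\end{proof}

\section{Conclusions}
For path auctions, the linear price of obviousness is a worst-case phenomenon. With independent priors it falls to $n^{o(1)}$ in every network, for both cost and payment, and a plain descending clock achieves this.

Three questions remain. The first is the exact ratio, which lies between $\Omega(\log\log n)$ and $(\log n)^{O(\log\log n)}$. In particular, we do not know whether it is polylogarithmic when types may be rare. The second is computational. Our auction needs ratios of expectations that can be exponentially small, and we do not know how to estimate them efficiently. The third is to find analogues of Theorem~\ref{thm:inf} for other set systems, such as Steiner trees and matchings.

\end{document}
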